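# Generalized theta functions and strange duality in higher dimension

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper establishes a duality between two spaces of theta functions attached to a smooth connected complex projective variety $X$ of dimension $n\ge3$. We fix a very ample line bundle $\mathcal O(1)$ on $X$ and a non-constant Hilbert polynomial $P$.

The first space lives on the moduli stack $\mathcal M$ of Gieseker semistable sheaves with Hilbert polynomial $P$. Choose large integers $a<b<b'$. Call a sequence of positive integers $y=(y_j)_{b\le j\le b'}$ *admissible* if $x=\sum_j y_jP(j)/P(a)$ is an integer. Such a sequence defines a determinant bundle $\lambda$ on $\mathcal M$, with fibre
$$\lambda_E=\det H^0(E(a))^{-x}\otimes\bigotimes_j\det H^0(E(j))^{y_j}.$$
It descends to an ample line bundle on the moduli space $M$. Our first space is $H^0(\mathcal M,\lambda^c)=H^0(M,\lambda^c)$, the space of *generalized theta functions of level $c$*. The scheme $M$ may be reducible or non-reduced.

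The second space lives on the stack $\mathcal N(y)$ of vector bundles $W$ which have a resolution
$$0\to\bigoplus_j\mathcal O(-j)^{y_j}\to\mathcal O(-a)^x\to W\to0 .$$
For $E$ in $\mathcal M$ one has $\chi(W,E)=0$, and the line bundle $\Theta=\det R\mathrm{Hom}(-,E)^{-1}$ on $\mathcal N(y)$ does not depend on $E$. Our second space is $H^0(\mathcal N(cy),\Theta)$. The condition $\mathrm{Hom}(W,E)\neq0$ is the vanishing of a canonical section $\theta$ of $\Theta\boxtimes\lambda^c$ on $\mathcal N(cy)\times\mathcal M$.

**THEOREM.** – *Assume $H^1(X,\mathcal O(j))=0$ for $j\ge0$, and let $m\geq 0$ be an integer. There exist $a<b<b'$ such that, for every admissible $y$ and every sufficiently large $c$:*

a) *$\mathcal N(cy)$ is a smooth irreducible open substack of the moduli stack of vector bundles on $X$;*

b) *the section $\theta$ induces an isomorphism*
$$H^0(\mathcal M,\lambda^c)^*\ \xrightarrow{\ \sim\ }\ H^0(\mathcal N(cy),\Theta);$$

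c) *for $i\le m$, the space $H^i(\mathcal N(cy),\Theta)$ is dual to $H^0(\mathcal M,\pi_i\mathcal O\otimes\lambda^c)$, where the $\pi_i\mathcal O$ are the homotopy sheaves of the derived moduli stack of sheaves.*

If $H^1(X,\mathcal O_X)=0$, the hypothesis holds after replacing $\mathcal O(1)$ by a power, which does not affect semistability. The theorem therefore covers all simply connected varieties of dimension $\geq3$. On $\mathbf P^n$ the classes of the bundles $W$ generate a cone with non-empty interior in the hyperplane of $K(\mathbf P^n)_{\mathbf R}$ orthogonal to $E$.

On a curve, Beauville and Laszlo [B-L] identified generalized theta functions with conformal blocks, that is, with linear forms annihilated by a Lie algebra of matrix-valued functions. Our proof gives a description of the same kind for the dual of $H^0(M,\lambda^c)$, in every dimension and with no hypothesis on $H^1$ (thm. 6.1).

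An isomorphism such as b) is known as a *strange duality*. For curves it was proved at level one in [B-N-R], and in general by Belkale [Be] and Marian–Oprea [M-O1]. For surfaces it is the subject of a conjecture of Le Potier; see [Da], [M-O2], [G-L] and [Y]. In higher dimension, we know of no earlier case besides those where both moduli spaces come from a quiver without relations, so that the reciprocity of Derksen and Weyman [D-W1] applies directly.

That reciprocity is our starting point, as it was for Yuan [Y] on $\mathbf P^2$. Its formulation with projective presentations is due to Igusa, Orr, Todorov and Weyman [I-O-T-W]; presentations over other algebras are studied in [G]. In the presence of relations, determinants still span the semi-invariants of modules ([D-W2], [Do]), and Álvarez-Cónsul and King [A-K] used determinants to embed $M$ in a projective space. These ideas account for the injectivity in b). The main points here are surjectivity and c).

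We proceed as follows. In §1 we attach two stacks and a section $\theta$ to an algebra. We treat path algebras in §2, and reach the general case in §3 by resolving an algebra by path algebras. Such resolutions are the usual way to define derived representation schemes ([C-K], [B-K-R]); we show that they also compute the cohomology of the stack of presentations. In §4 we identify $\mathcal M$ with a stack of semistable modules, in the spirit of [A-K] and [B-C-H-R]. Here we must prove that there are no extra components, since they would contribute to the second space. The assumption $n\ge3$ enters in §5, where presentations are shown to form an open family of bundles. The theorem is proved in §6.

The result falls short of a full analogue of the theorem for curves in three respects. The class of $W$ is confined to a cone depending on $P$. The level must be large, and we give no effective bound. Finally, $\mathcal N(y)$ is defined by the shape of a resolution and not by a stability condition. Nothing is claimed about Le Potier's conjecture.

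## 1. The two stacks attached to an algebra

*Modules and presentations*

(1.1) We work over $\mathbf C$. A *directed algebra* is a finite-dimensional algebra $A$ with orthogonal idempotents $e_0,\dots,e_s$ of sum $1$, such that $A_{ji}:=e_jAe_i$ is zero for $j<i$ and $A_{ii}=\mathbf C e_i$. Its radical is $A^+=\bigoplus_{j>i}A_{ji}$. Homomorphisms are required to fix the $e_i$. A module $U$ is the sum of the spaces $U_i=e_iU=\mathrm{Hom}(Ae_i,U)$.

Until the end of §3 we fix positive integers $\alpha_0,\dots,\alpha_s$ and $x,y_1,\dots,y_s$ with
$$x\alpha_0=\sum_{j\ge1}y_j\alpha_j,\qquad x\ge2y_j\ \text{ for all } j. \tag{1.1}$$
We put $\nu=\min y_j$.

(1.2) Let $R(A)$ be the affine scheme of $A$-module structures on $\bigoplus\mathbf C^{\alpha_i}$ for which the $e_i$ act as the projections. We keep its natural, possibly non-reduced, scheme structure. The group $GL_\alpha=\prod GL_{\alpha_i}$ acts on it. Let $T(A)\subset\mathcal O(R(A))$ be the space of functions $t$ satisfying
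$$t(gU)=\det(g_0)^{-x}\prod_{j\geq1}\det(g_j)^{y_j}\;t(U).$$
This is a covariant functor of $A$. More generally, for a rational representation $\Gamma$ of $GL_\alpha$, we write $\Gamma_{(y)}$ for the isotypic component of the same type, so that $T(A)=\mathcal O(R(A))_{(y)}$. The functor $\Gamma\mapsto\Gamma_{(y)}$ is exact.

(1.3) Put $F_0=(Ae_0)^x$ and $F_1=\bigoplus_{j\ge1}(Ae_j)^{y_j}$. The space of presentations is
$$Z(A)=\mathrm{Hom}_A(F_1,F_0)=\bigoplus_{j\ge1}A_{j0}\otimes\mathrm{Hom}(\mathbf C^{y_j},\mathbf C^x).$$
The group $G(A)=\mathrm{Aut}\,F_0\times\mathrm{Aut}\,F_1$ acts on it by $(u,u')f=ufu'^{-1}$. This group is the semi-direct product of $G_0=GL_x\times\prod GL_{y_j}$ and a unipotent group with Lie algebra
$$\mathfrak n(A)=\bigoplus_{j>i\ge1}A_{ji}\otimes\mathrm{Hom}(\mathbf C^{y_j},\mathbf C^{y_i}).$$
Let $\chi$ be the character $\det(u)^{\alpha_0}\prod\det(u'_j)^{-\alpha_j}$, where the $u'_j$ are the diagonal blocks of $u'$. It defines a line bundle $\Theta$ on the quotient stack
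$$\mathcal P(A)=[Z(A)/G(A)].$$
The sections of $\Theta$ are the polynomials $\sigma$ on $Z(A)$ with $\sigma(gf)=\chi(g)\sigma(f)$. They form a space $B(A)$, which is a contravariant functor of $A$.

*The theta function*

(1.4) For $f\in Z(A)$ and $U\in R(A)$, composition with $f$ is a linear map $\mathrm{Hom}(F_0,U)\to\mathrm{Hom}(F_1,U)$. By (1.1) it is given by a square matrix, whose determinant we call $\theta(f,U)$. An automorphism of $F_1$ acts on $\mathrm{Hom}(F_1,U)$ by a block triangular matrix, so $\theta(gf,U)=\chi(g)\theta(f,U)$. In the variable $U$, the function $\theta$ transforms as in (1.2). Hence $\theta$ belongs to $B(A)\otimes T(A)$, and defines a linear map
$$D_A:T(A)^*\to B(A).$$
For a homomorphism $\varphi:A\to A'$ one has $\theta(f,\varphi^*U')=\theta(\varphi(f),U')$. Thus $D_A$ is natural in $A$.

## 2. Path algebras

(2.1) We recall the theorem of Derksen and Weyman ([D-W1], thm. 1). Let $Q$ be a quiver without oriented cycles, and let $\beta,\alpha$ be dimension vectors with positive entries whose Euler product $\langle\beta,\alpha\rangle$ is zero. For representations $V,U$ of these dimensions, let $c(V,U)$ be the determinant of the standard two-term complex computing $R\mathrm{Hom}(V,U)$. It is a semi-invariant in each variable. The theorem says that the functions $c(V,\cdot)$ span the space of semi-invariants of their weight, and so do the functions $c(\cdot,U)$. Equivalently, the tensor $c$ identifies each of these two spaces with the dual of the other.

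**PROPOSITION 2.2.** – *Let $A$ be the path algebra of a quiver whose arrows $i\to j$ satisfy $i<j$, and which has an arrow $0\to j$ for every $j\ge1$. Then $D_A$ is an isomorphism, and $H^q(\mathcal P(A),\Theta)=0$ for $0<q<\nu$.*

Let $\beta$ be the difference of the dimension vectors of $F_0$ and $F_1$. Counting paths gives
$$\beta_0=x,\qquad \beta_j=\sum_{i\to j}\beta_i-y_j\quad(j\ge1),$$
where the sum runs over the arrows ending at $j$. By induction, $\beta_j\ge x-y_j\ge\nu$.

Let $Z'\subset Z(A)$ be the open set of injective homomorphisms. We first show that its complement has codimension at least $\nu+1$. Since $A$ is hereditary, the image of any $f$ is projective, so its kernel is a direct summand of $F_1$. If this kernel is non-zero, then $f$ kills an element $v\in(F_1)_j$, for some $j\ge1$, which generates a direct summand isomorphic to $Ae_j$. For such a $v$ the map $f\mapsto f(v)\in(F_0)_j$ is surjective. Letting the line $\mathbf Cv$ vary, we obtain a locus of codimension at least
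$$\dim(F_0)_j-\dim(F_1)_j+1=\beta_j+1\ge\nu+1 .$$

Let $Y$ be the affine space of representations of dimension $\beta$, and $Y'\subset Y$ the open set of those $V$ which are generated by $V_0$. It is defined by the surjectivity of the maps $\bigoplus_{i\to j}V_i\to V_j$ for $j\geq1$. These are generic matrices of size $\beta_j\times(\beta_j+y_j)$, so the complement of $Y'$ also has codimension at least $\nu+1$.

Taking cokernels gives an isomorphism of stacks
$$[Z'/G(A)]\ \xrightarrow{\ \sim\ }\ [Y'/GL_\beta].$$
Indeed, for a family $V$ in $Y'$, the evaluation map $Ae_0\otimes V_0\to V$ is surjective. Its kernel is a flat family of projective modules with the dimension vector of $F_1$, hence is locally isomorphic to $F_1$. This provides the inverse.

The complex of (1.4) and the standard complex both compute $R\mathrm{Hom}(V,U)$. Their determinant lines, with their sections $\theta$ and $c$, are therefore isomorphic over $[Y'/GL_\beta]\times R(A)$. Both lines are pulled back from the first factor. So is the isomorphism, because $R(A)$ is an affine space and the first factor is reduced. Thus $\Theta$ corresponds to the line bundle $\Theta'$ on $[Y/GL_\beta]$ given by the weight of $c(\cdot,U)$, and $\theta$ corresponds to $c$.

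On a smooth stack, removing a closed substack of codimension $\ge\nu+1$ does not change the cohomology of a line bundle in degrees $q<\nu$. In these degrees we get
$$H^q(\mathcal P(A),\Theta)=H^q([Y/GL_\beta],\Theta').$$
The right-hand side vanishes for $q>0$, since $Y$ is affine and $GL_\beta$ is reductive. For $q=0$ we apply (2.1). ∎

## 3. Algebras with relations

*The standard resolution*

(3.1) Let $A$ be a directed algebra with $A_{j0}\ne0$ for all $j$. Its radical $A^+$ is a bimodule over $\bigoplus\mathbf Ce_i$. Let $A^{(0)}$ be the tensor algebra of this bimodule, and inductively let $A^{(p+1)}$ be the tensor algebra of $(A^{(p)})^+$. Each $A^{(p)}$ is a finite-dimensional path algebra satisfying the hypothesis of prop. 2.2.

These algebras form the cotriple resolution $A^{(\bullet)}\to A$, an augmented simplicial algebra. The underlying augmented simplicial *bimodule* $(A^{(\bullet)})^+\to A^+$ is contractible, in the sense that it has an extra degeneracy ([W], §8.6). Consequently any functor from bimodules to vector spaces, additive or not, transforms it into a resolution.

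(3.2) The rings $\mathcal O_p=\mathcal O(R(A^{(p)}))$ form a simplicial commutative algebra with an action of $GL_\alpha$. Put
$$\mathcal H_i(A)=\pi_i(\mathcal O_\bullet).$$
Since $A$ is the coequalizer of $A^{(1)}\rightrightarrows A^{(0)}$, the scheme $R(A)$ is the equalizer of $R(A^{(0)})\rightrightarrows R(A^{(1)})$. Hence $\mathcal H_0(A)=\mathcal O(R(A))$. Each $\mathcal H_i(A)$ is a finitely generated module over this ring: the normalized $i$-cycles form an ideal in the noetherian ring $\mathcal O_i$, which acts on $\pi_i$ through $\pi_0$.

*The duality*

**THEOREM 3.3.** – *The map $D_A$ is an isomorphism. More generally, for $0\le i<\nu$, there is a canonical isomorphism*
$$\bigl(\mathcal H_i(A)_{(y)}\bigr)^*\ \xrightarrow{\ \sim\ }\ H^i(\mathcal P(A),\Theta).$$

In characteristic zero, the cohomology of a unipotent group is that of its Lie algebra. Since $G_0$ is reductive, $H^*(\mathcal P(A),\Theta)$ is the cohomology of the complex
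$$C^q(A)=\bigl(\textstyle\bigwedge^q\mathfrak n(A)^*\otimes\mathrm{Sym}\,Z(A)^*\otimes\chi\bigr)^{G_0},$$
with the Chevalley–Eilenberg differential. This complex is a contravariant functor of the algebra $A$. By the formulas in (1.3), each of its *terms* is a functor of the bimodule $A^+$ alone. It follows from (3.1) that for every $q$ the sequence
$$0\to C^q(A)\to C^q(A^{(0)})\to C^q(A^{(1)})\to\cdots$$
is exact.

The double complex $C^q(A^{(p)})$ therefore gives a first quadrant spectral sequence
$$E_1^{p,q}=H^q(\mathcal P(A^{(p)}),\Theta)\ \Longrightarrow\ H^{p+q}(\mathcal P(A),\Theta).$$
By prop. 2.2 the rows $0<q<\nu$ vanish. So for $i<\nu$ the space $H^i(\mathcal P(A),\Theta)$ is the $i$-th cohomology of the complex $B(A^{(\bullet)})$.

By prop. 2.2 again, and the naturality of $D$, this complex is the dual of $T(A^{(\bullet)})=(\mathcal O_\bullet)_{(y)}$, whose homology is $\mathcal H_i(A)_{(y)}$. This gives the isomorphism. For $i=0$ it is the restriction of $D_{A^{(0)}}$ to the subspace $T(A)^*$, which is $D_A$ by naturality. ∎

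## 4. Semistable sheaves as modules

In this section the dimension of $X$ is arbitrary. Let $d\ge1$ be the degree of $P$ and $e/d!$ its leading coefficient. The *multiplicity* of a sheaf $F$ of dimension $\le d$ is $d!$ times the coefficient of degree $d$ in its Hilbert polynomial $P_F$. Polynomials are ordered by their values at large integers.

*A criterion for semistability*

(4.1) We use the following results of Simpson and Le Potier ([H-L], thm. 3.3.7 and 4.4.1). For all sufficiently large $a$, and every sheaf $E$ with Hilbert polynomial $P$:

(i) If $E$ is semistable, it is $a$-regular.

(ii) If $E$ is semistable and $E'\subset E$ has multiplicity $e'$ with $0<e'<e$, then $h^0(E'(a))\le\frac{e'}eP(a)$. Equality implies $P_{E'}=\frac{e'}eP$.

(iii) If $E$ is pure, and $h^0(E''(a))\ge\frac{e''}eP(a)$ for each quotient $E''$ of multiplicity $e''$ with $0<e''<e$, then $E$ is semistable.

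We need to remove the purity assumption from (iii). Put $\Sigma=\mathbf C[z_0,\dots,z_d]$.

*Lemma* 4.2. – *Let $\mathcal G$ be a torsion-free sheaf of rank $r$ on $\mathbf P^d$, and $k$ an integer with $k\ge\mu_{\max}(\mathcal G)+r$. There is a monomial submodule $N\subset\Sigma(k)^r$ such that $\dim N_j=h^0(\mathcal G(j))$ for all $j$.*

Let $\ell$ be a general line. The sheaf $\mathcal G$ and its Harder–Narasimhan factors are locally free near $\ell$. By the Grauert–Mülich theorem ([H-L], ch. 3), consecutive terms in the splitting type of each factor differ by at most $1$. Hence $\mathcal G|_\ell=\bigoplus\mathcal O(n_i)$ with all $n_i\le k$.

Choose coordinates in which $\ell$ has ideal $I=(z_2,\dots,z_d)$, and filter $\bigoplus_jH^0(\mathcal G(j))$ by the subsheaves $I^t\mathcal G$. The filtration is separated because $\mathcal G$ is torsion-free. The associated graded module is a graded $\Sigma$-submodule of
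$$\bigoplus_{j,t}H^0\bigl(\mathcal G(j)\otimes I^t/I^{t+1}\bigr)=\bigoplus_i\Sigma(n_i).$$
Embed $\Sigma(n_i)$ in $\Sigma(k)$ by multiplication by $z_0^{k-n_i}$, and take the initial submodule for a monomial order. None of these operations changes the Hilbert function. ∎

**PROPOSITION 4.3.** – *Let $a$ be sufficiently large, let $V$ be a vector space of dimension $P(a)$, and let $V\otimes\mathcal O(-a)\to E$ be a quotient with Hilbert polynomial $P$. The following are equivalent:*

a) *$E$ is semistable and $V\to H^0(E(a))$ is bijective;*

b) *for every subspace $V'\subset V$, the subsheaf $E'$ which it generates satisfies $\dim V'\cdot P\le P(a)\,P_{E'}$.*

Assume a), and let $0\neq V'\ne V$. The multiplicity $e'$ of $E'$ is positive since $E$ is pure. If $\dim V'<\frac{e'}eP(a)$, comparison of leading coefficients gives b). Otherwise $e'<e$, and (ii) shows that equality holds in b).

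Assume b). Let $E''$ be a quotient of $E$ of multiplicity $e''$, and let $V'$ be the kernel of $V\to H^0(E''(a))$. It generates a subsheaf of multiplicity $\le e-e''$, so $\dim V'\le\frac{e-e''}eP(a)$. In particular $V\to H^0(E(a))$ is injective, and
$$h^0(E''(a))\ge\frac{e''}e\,P(a)\quad\text{for every quotient }E''\text{ of }E. \tag{4.3}$$
If $E$ is pure, a) now follows from (iii) and (i). It remains to prove that (4.3) forces $E$ to be pure when $a$ is large.

Let $F$ be the quotient of $E$ by its largest subsheaf of dimension $<d$. Choose a linear projection $\pi$ to $\mathbf P^d$ whose centre does not meet the support of $F$. The sheaf $\mathcal G=\pi_*F$ is torsion-free of rank $e$. The remaining homogeneous coordinates act by homomorphisms $\mathcal G(-1)\to\mathcal G$, and a subsheaf of $\mathcal G$ stable under these comes from a subsheaf of $F$.

We claim that *$\mu_{\max}(\mathcal G)$ is bounded above independently of $E$ and of the large integer $a$.* Let $(\mathcal G_i)$ be the Harder–Narasimhan filtration of $\mathcal G$, with slopes $\mu_1>\dots>\mu_l$. Let $i$ be the largest index such that $\mu_i-\mu_{i+1}>1$, or $i=0$ if there is none. Then $\mathrm{Hom}(\mathcal G_i(-1),\mathcal G/\mathcal G_i)=0$, so $\mathcal G/\mathcal G_i$ is the direct image of a quotient of $F$. Its maximal slope is at most $\mu_l+e$. By lemma 4.2 and (4.3),
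$$\dim\Sigma_{a+k}\ge P(a)/e,\qquad\text{where }k=\lceil\mu_l\rceil+2e .$$
Since $d\ge1$, there is an integer $k_0$, depending only on $P$, such that $\dim\Sigma_{a+k_0}<P(a)/e$ for all large $a$. Thus $k>k_0$, and $\mu_l$ is bounded below. The degree of $\mathcal G$ is bounded above, because $P_F\le P$ and the leading terms agree. The claim follows.

Now suppose that there are impure sheaves $E_1,E_2,\dots$ satisfying (4.3) for integers $a_1<a_2<\cdots$, and let $F_1,F_2,\dots$ be their pure quotients as above. By the claim and lemma 4.2, their Hilbert functions are those of monomial submodules $N^{(1)},N^{(2)},\dots$ of a single module $\Sigma(k_1)^e$. Each $N^{(t)}$ is an $e$-tuple of monomial ideals.

By Maclagan's theorem [Ma], there is no infinite set of pairwise incomparable monomial ideals of $\Sigma$. (It is used in a similar way in [H-S].) There is no infinite strictly increasing chain either. By Ramsey's theorem, every sequence of monomial ideals thus has a weakly decreasing subsequence. So we may assume $N^{(t)}\subset N^{(1)}$ for all $t$. For large $t$ we get
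$$P(a_t)\le h^0(F_t(a_t))\le h^0(F_1(a_t))=P_{F_1}(a_t).$$
But $P_{F_1}<P$ since $E_1$ is impure, a contradiction. ∎

*The algebra*

(4.4) Fix $a$ as in (4.1) and prop. 4.3. Let $\mathrm{Quot}$ be the scheme of quotients $E$ of $V\otimes\mathcal O(-a)$ with Hilbert polynomial $P$. Put $S_j=H^0(X,\mathcal O(j))$ and $S=\bigoplus S_j$.

The maps $V'\otimes\mathcal O(-a)\to E$, for $V'\subset V$ and $E\in\mathrm{Quot}$, are parametrized by a scheme of finite type. So their images $E'$ and their kernels form bounded families. We may therefore choose $b>a$ such that, for all $j\ge b$, all $E$ and all $V'$:

- $E(j)$ has no higher cohomology, and $P(j)\ge2P(a)$;
- the image of $V'\otimes S_{j-a}$ in $H^0(E(j))$ has dimension $P_{E'}(j)$;
- the sign (positive, negative or zero) of $P(a)P_{E'}(j)-\dim V'\cdot P(j)$ is independent of $j$.

We also use the following theorem of Ciocan-Fontanine and Kapranov ([C-K], thm. 1.4.1). For $0\ll b\ll b'$, the map $E\mapsto\bigoplus_{j=b}^{b'}H^0(E(j))$ is an isomorphism of schemes from $\mathrm{Quot}$ onto the scheme of graded quotient $S$-modules of $\bigoplus_{j=b}^{b'}V\otimes S_{j-a}$ with Hilbert function $P$. We fix such $b$ and $b'$, with $b'-b\geq n$; we remain free to increase $b'$.

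Let $A$ be the directed algebra with ordered set of vertices $\{a,b,b+1,\dots,b'\}$ and $A_{ji}=S_{j-i}$. The vertex $a$ plays the role of $0$. Put $\alpha_j=P(j)$. For an admissible $y$, writing $|y|=\sum y_j$, one has $x\ge2|y|$. Thus (1.1) and the hypothesis of (3.1) hold for $y$ and all its multiples. We write $T_c$ and $B_c$ for the spaces $T(A)$ and $B(A)$ attached to $cy$.

Let $R^{ss}\subset R(A)$ be the open subscheme where some element of some $T_c$ with $c>0$ does not vanish. By King's criterion [K], its closed points are the modules $U$ such that
$$x\dim U'_a\le\sum_jy_j\dim U'_j\quad\text{for every submodule }U'\subset U. \tag{4.4}$$

**PROPOSITION 4.5.** – *The functor $E\mapsto\bigoplus_jH^0(E(j))$, the sum being over the vertices of $A$, induces an isomorphism of stacks $\mathcal M\xrightarrow{\sim}[R^{ss}/GL_\alpha]$.*

Let $R^{gen}\subset R(A)$ be the open subscheme of modules generated by $U_a=V$. Such a module amounts to a graded quotient of $\bigoplus_{j=b}^{b'}V\otimes S_{j-a}$ together with bases of its components. So $R^{gen}$ is a principal bundle over $\mathrm{Quot}$ with group $\prod_{j\ge b}GL_{\alpha_j}$.

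Applying (4.4) to the submodule generated by $U_a$ shows that $R^{ss}\subset R^{gen}$, because all the $y_j$ are positive. For a point of $R^{gen}$, it suffices to test (4.4) on the submodules generated by subspaces $V'\subset V$. For these it reads
$$\sum_jy_j\bigl(P(a)P_{E'}(j)-\dim V'\cdot P(j)\bigr)\ge0 .$$
By the choice of $b$, this is condition b) of prop. 4.3. Hence $R^{ss}$ is the inverse image of the open subscheme of $\mathrm{Quot}$ defined by condition a). By (4.1 i), the quotient stack of that subscheme by $GL(V)$ is $\mathcal M$. ∎

Under this isomorphism, elements of $T_c$ restrict to sections of $\lambda^c$, and $M=\mathrm{Proj}\bigoplus_{c\ge0}T_c$. The automorphisms of a polystable sheaf act trivially on the fibre of $\lambda$, since its summands have Hilbert polynomials proportional to $P$. By Kempf's descent lemma, $\lambda$ descends to $M$, where it is ample.

*Lemma* 4.6. – *Let $\Gamma$ be a finitely generated $GL_\alpha$-equivariant $\mathcal O(R(A))$-module, and $\widetilde\Gamma$ the coherent sheaf which it defines on $\mathcal M$. For large $c$, the restriction map $\Gamma_{(cy)}\to H^0(\mathcal M,\widetilde\Gamma\otimes\lambda^c)$ is bijective.*

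By Hilbert's finiteness theorem, $T=\bigoplus_{c\geq0} T_c$ is a finitely generated algebra and $\bigoplus_{c\ge0}\Gamma_{(cy)}$ is a finitely generated $T$-module. Cover $R^{ss}$ by the affine sets where homogeneous generators of the ideal $T_{>0}$ do not vanish, and take semi-invariants in the Čech complex. The kernel and cokernel of the restriction map are then the degree $c$ parts of the local cohomology modules $H^0_{T_{>0}}$ and $H^1_{T_{>0}}$ of this $T$-module. These vanish in large degree. ∎

## 5. The dual moduli stack

(5.1) Put $L_0=\mathcal O(-a)^x$ and $L_1=\bigoplus\mathcal O(-j)^{y_j}$. By the definition of $A$,
$$Z(A)=\mathrm{Hom}(L_1,L_0),\qquad G(A)=\mathrm{Aut}\,L_0\times\mathrm{Aut}\,L_1 .$$
Let $Z^\circ\subset Z(A)$ be the open set of maps which are injective on every fibre. The bundle $L_1^*\otimes L_0$ is globally generated, so failure of injectivity at a given point of $X$ has codimension $x-|y|+1$. Therefore
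$$\mathrm{codim}\,(Z(A)\smallsetminus Z^\circ)\ge|y|+1-n. \tag{5.1}$$

**PROPOSITION 5.2.** – *Assume $n\ge3$ and $H^1(X,\mathcal O(j))=0$ for $j\ge0$. The map $f\mapsto\mathrm{Coker}\,f$ is an open immersion of $[Z^\circ/G(A)]$ into the moduli stack of vector bundles on $X$.*

By the hypothesis and Kodaira vanishing, $H^1(\mathcal O(j))=0$ for all $j$, and $H^2(\mathcal O(j))=0$ for $j<0$. In particular $\mathrm{Hom}(L_0,L_1)=\mathrm{Ext}^1(L_0,L_1)=0$. So, over any affine base, a homomorphism between two cokernels lifts uniquely to their resolutions. Our morphism of stacks is thus a monomorphism, and it suffices to prove that it is smooth.

Let $\Lambda'\to\Lambda$ be a small extension of artinian local $\mathbf C$-algebras. Let $f\in Z^\circ(\Lambda)$, and let $W'$ be a vector bundle on $X_{\Lambda'}$ extending $\mathrm{Coker}\,f$, with closed fibre $W$. The exact sequence
$$\mathrm{Ext}^1(L_0,L_0)\to\mathrm{Ext}^1(L_0,W)\to\mathrm{Ext}^2(L_0,L_1)$$
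gives $\mathrm{Ext}^1(L_0,W)=0$. So the surjection $L_0\otimes\Lambda\to\mathrm{Coker}\,f$ lifts to a surjection $L_0\otimes\Lambda'\to W'$. Its kernel is a vector bundle extending $L_1\otimes\Lambda$. As $\mathrm{Ext}^1(L_1,L_1)=0$, this kernel is isomorphic to $L_1\otimes\Lambda'$, compatibly with the identification over $\Lambda$. Thus $f$ lifts to a presentation of $W'$. ∎

(5.3) The image of this open immersion is the stack $\mathcal N(y)$ of the introduction. Let $W=\mathrm{Coker}\,f$ and let $E$ be in $\mathcal M$. Since $E$ is $a$-regular, $R\mathrm{Hom}(W,E)$ is represented by the complex
$$\mathrm{Hom}(L_0,E)\to\mathrm{Hom}(L_1,E),$$
and this holds in families. It is the complex of (1.4) for the module associated with $E$. Hence $\det R\mathrm{Hom}(W,E)^{-1}$ is the line bundle $\Theta\boxtimes\lambda$ on $\mathcal N(y)\times\mathcal M$, and its canonical section is $\theta$.

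## 6. The spaces of theta functions

*Theta functions and Lie algebra invariants*

Let $\mathfrak g_c$ be the Lie algebra of pairs of endomorphisms of $L_0^{\oplus c}$ and $L_1^{\oplus c}$ whose diagonal blocks, one for each twist $\mathcal O(-j)$, have trace zero. Its elements are block triangular matrices with entries in the homogeneous coordinate ring $S$ of $X$.

**THEOREM 6.1.** – *Let $X$ be a smooth connected projective variety of any dimension. For large $c$, the dual of $H^0(M,\lambda^c)$ is canonically isomorphic to the space of polynomials on*
$$\bigoplus_{j=b}^{b'}S_{j-a}\otimes\mathrm{Hom}(\mathbf C^{cy_j},\mathbf C^{cx})$$
*which are homogeneous of degree $cy_jP(j)$ in the $j$-th summand and are annihilated by $\mathfrak g_c$.*

The group $G(A)$ attached to $cy$ is generated by the connected subgroup with Lie algebra $\mathfrak g_c$ and by the centre of $G_0$. So the space described is $B_c$. By thm. 3.3 it is dual to $T_c$, which equals $H^0(M,\lambda^c)$ for large $c$ by lemma 4.6. ∎

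*Strange duality*

From now on we assume the hypotheses of prop. 5.2.

**THEOREM 6.2.** – *Let $i\geq0$. For large $c$, the stack $\mathcal N(cy)$ is smooth and irreducible, and there is a canonical isomorphism*
$$H^0\bigl(\mathcal M,\widetilde{\mathcal H_i(A)}\otimes\lambda^c\bigr)^*\ \xrightarrow{\ \sim\ }\ H^i(\mathcal N(cy),\Theta).$$
*For $i=0$ it is the map $H^0(\mathcal M,\lambda^c)^*\to H^0(\mathcal N(cy),\Theta)$ defined by $\theta$.*

By prop. 5.2 and (5.1), $\mathcal N(cy)$ is an open substack of the smooth irreducible stack $\mathcal P(A)$ attached to $cy$, and its complement has codimension at least $c|y|+1-n$. For large $c$ the two stacks therefore have the same $H^i$ with coefficients in $\Theta$. For $c\nu>i$, thm. 3.3 identifies this space with the dual of $\mathcal H_i(A)_{(cy)}$. We conclude by lemma 4.6, and by (5.3) for the last assertion. ∎

This proves parts a) and b) of the main theorem. Each semistable sheaf $E$ gives a section $\theta_E=\theta(\cdot,E)$ of $\Theta$, defined up to a scalar. On a curve, sections of this kind span the space of theta functions ([Be], [M-O1]). In our situation we have:

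**COROLLARY 6.3.** – *For large $c$, the sections $\theta_E$ span $H^0(\mathcal N(cy),\Theta)$ if and only if $M$ is reduced.*

By thm. 6.2, the annihilator of their span is the space of sections of $\lambda^c$ which vanish at all closed points of $M$. This is $H^0(M,\mathcal J\otimes\lambda^c)$, where $\mathcal J$ is the nilradical of $\mathcal O_M$. As $\lambda$ is ample, it is zero for large $c$ exactly when $\mathcal J=0$. ∎

*Example* 6.4. – The Hilbert schemes of curves in $\mathbf P^3$ are moduli spaces of ideal sheaves, so each of them has a strange dual. For degree $14$ and genus $24$, Mumford [Mu] showed that this scheme is not reduced. On the corresponding smooth moduli stacks of bundles on $\mathbf P^3$, the sections $\theta_E$ fail to span.

*The higher cohomology*

Let $\mathbf R\mathcal M$ be the open substack, with truncation $\mathcal M$, of the derived moduli stack of perfect complexes on $X$ constructed by Toën and Vaquié [T-V]. Its tangent complex at $E$ is $R\mathrm{Hom}(E,E)[1]$. Part c) of the main theorem follows from thm. 6.2 and the next proposition.

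**PROPOSITION 6.5.** – *Given $m$, for $b'$ large enough one has $\widetilde{\mathcal H_i(A)}\cong\pi_i\mathcal O_{\mathbf R\mathcal M}$ for $i\le m$.*

Since $A^{(\bullet)}$ is a free simplicial resolution of $A$, the derived moduli stack of $A$-modules of dimension $\alpha$ is $[\mathrm{Spec}\,\mathcal O_\bullet/GL_\alpha]$. Its tangent complex at $U$ is $R\mathrm{Hom}_A(U,U)[1]$. The functor $\Phi(E)=\bigoplus_jR\Gamma(E(j))$ maps $\mathbf R\mathcal M$ to the semistable part of this stack. By prop. 4.5 it induces an isomorphism of truncations.

We show that for large $b'$, and all $E$ in $\mathcal M$, the map
$$\mathrm{Ext}^q_X(E,E)\to\mathrm{Ext}^q_A(\Phi E,\Phi E) \tag{6.5}$$
is bijective for $q\le m+2$. Consider the graded $S$-module
$$K=\mathrm{Ker}\Bigl(\bigoplus_{j\ge b}V\otimes S_{j-a}\to\bigoplus_{j\ge b}H^0(E(j))\Bigr).$$
As $E$ varies, these modules form a flat, finitely generated family over $\mathrm{Quot}$. Choose graded free resolutions of this family, with finitely many generators at each step and all generators in degrees $\geq b$, over a finite affine cover. Take $b'$ larger than the degrees of the generators of their first $m+3$ terms.

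For each $E$ we obtain a resolution $\mathcal L_\bullet\to E$, where $\mathcal L_0=V\otimes\mathcal O(-a)$ and each $\mathcal L_q$ with $q\ge1$ is a sum of sheaves $\mathcal O(-j)$ with $j\ge b$. Let $\mathcal L'_\bullet$ be the subcomplex formed by $\mathcal L_0$ and the summands with $j\le b'$. It coincides with $\mathcal L_\bullet$ in degrees $q\le m+3$.

Discarding the degrees $>b'$ in the resolution of $K$ yields a projective resolution of the $A$-module $\Phi E$. The left adjoint $\Psi$ of $\Phi$ takes $Ae_j$ to $\mathcal O(-j)$, so it takes this resolution to $\mathcal L'_\bullet$. The cone of the counit $\Psi\Phi E\to E$ is therefore $\mathcal L_\bullet/\mathcal L'_\bullet$, which lies in homological degrees $>m+3$. Since (6.5) is induced by the counit, it is bijective for $q\le m+2$.

By Nakayama's lemma, the relative cotangent complex of $\Phi$ has homology only in degrees $\ge m+2$. A homomorphism of connective commutative algebras with this property, which is an isomorphism on $\pi_0$, has an $(m+2)$-connective cofibre ([Lu], cor. 7.4.3.2). It thus induces isomorphisms on $\pi_i$ for $i\le m$. Applying this on a smooth affine cover proves the proposition. ∎
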